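\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\F}{\mathcal{F}}

\title{A better bound on the number of edges in\\ $k$-critical graphs without large cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kostochka and Yancey proved that a $k$-critical graph on $n$ vertices has average degree at least $k-\frac{2}{k-1}-O_k(\frac1n)$, and that this is tight. Postle conjectured that the bound can be raised by a constant $\varepsilon_k>0$ if the graph contains no $K_{k-2}$. The conjecture was known for $k\le 6$ and for $k\ge 33$. We prove it for every $k$. In fact, for $k\geq 6$ it suffices to exclude the larger graph $K_{k-1}$ minus an edge. Our proof resembles Le's method of adding correction terms to a linear inequality.
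\end{abstract}

\section{Introduction}

A graph is \emph{$k$-critical} if it is not $(k-1)$-colorable but all of its proper subgraphs are. The question of how few edges such a graph can have goes back to Dirac, Gallai and Ore. Kostochka and Yancey~\cite{KY14} showed that a $k$-critical graph on $n$ vertices has at least $\frac12(k-\frac{2}{k-1})n-\frac{k(k-3)}{2(k-1)}$ edges. They later determined the graphs attaining this bound~\cite{KY18}, all of which contain many large cliques. Postle~\cite{Postle17} conjectured that these cliques are necessary even for coming close to the bound.

\begin{conjecture}[Postle]\label{conj:postle}
For every $k\ge4$ there is $\varepsilon_k>0$ such that every $k$-critical graph on $n$ vertices with no $K_{k-2}$ subgraph has at least $\frac12\big(k-\frac{2}{k-1}+\varepsilon_k\big)n-\frac{k(k-3)}{2(k-1)}$ edges.
\end{conjecture}

The case $k=4$ is vacuous. Postle~\cite{Postle17} proved the case $k=5$, Gao and Postle~\cite{GP18} the case $k=6$, and Gould, Larsen and Postle~\cite{GLP22} all cases $k\ge33$; see also the account in~\cite{HPR23}. Much stronger bounds are known when $k$ is very large and the clique number is well below $k$~\cite{KS00,KP23}. As far as we know, the cases $7\le k\le 32$ have remained open. We settle them by one argument that works for all $k\ge6$ (Theorem~\ref{thm:main}).

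\subsection{Previous techniques}

Throughout, $r=k-1$. We write $n(G)$ and $m(G)$ for the numbers of vertices and edges of $G$, and we set
\[
\lambda=r+1-\frac2r,\qquad \mu=\lambda-2=\frac{k(k-3)}{k-1},\qquad \rho(G)=\lambda n(G)-2m(G).
\]
The Kostochka--Yancey bound says that $\rho(G)\le\mu$ for every $k$-critical graph $G$. Its proof reduces a minimal counterexample to other critical graphs by identifying vertices, adding edges and cloning vertices of degree $r$.

These operations create cliques, so Conjecture~\ref{conj:postle} cannot be proved by induction within the class of $K_{k-2}$-free graphs. The papers~\cite{Postle17,GP18,GLP22} therefore bound $\rho(G)+\varepsilon n(G)-\delta T(G)$, where $T(G)$ is the largest weight of a family of vertex-disjoint copies of $K_{k-1}$ and $K_{k-2}$. One difficulty is that cloning a vertex of a $K_{k-3}$ may increase $T$. The cloning step is then unavailable, and the vertices concerned have to be dealt with in the final discharging.

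\subsection{Our technique}

To find large induced forests in triangle-free planar graphs, Le~\cite{Le18}, inspired by Lukot'ka, Maz\'ak and Zhu~\cite{LMZ15}, strengthened a linear inequality in $n$ and $m$ by two correction terms. The terms pay for the special subgraphs that block the induction, and their coefficients are dictated by linear constraints coming from the reductions. Our scheme is similar. Like the term $T$ above, our terms pay for dense subgraphs, but they count deletions rather than disjoint copies.

Let $K_r^-$ denote $K_r$ minus an edge. A \emph{marking} of $G$ is a set of vertices and edges whose deletion leaves no $K_r^-$ subgraph. Suppose that a marked vertex costs $a$ and a marked edge costs $b$. The cheapest marking of $K_k$ costs $\min\{2a,a+2b,3b\}$. The operation that builds the extremal graphs can lower the total cost by $a+b$. We need the first quantity to exceed the second, that is, $b<a<2b$. So we take $(a,b)=(3,2)$, and let $\tau(G)$ be the least cost of a marking of $G$. Our potential is
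\[
p(G)=\rho(G)+\varepsilon n(G)-\delta\tau(G).
\]

With this choice, cloning can increase $\tau$ only by creating a $K_r^-$ with two vertices of degree $r$. We show that this configuration is reducible, even in graphs that narrowly fail to be counterexamples (Lemma~\ref{lm:twins}). We also use the Kostochka--Yancey theorem as a black box, which spares us any discharging near the marks.

\subsection{Our results}

\begin{theorem}\label{thm:main}
Let $k\ge6$ and $\varepsilon=\frac{1}{1000(k-1)^6}$. Every $k$-critical graph on $n$ vertices with no $K_{k-1}^-$ subgraph has at least $\frac12\big(k-\frac{2}{k-1}+\varepsilon\big)n-\frac{k(k-3)}{2(k-1)}$ edges.
\end{theorem}

Since $K_{k-1}^-$ contains $K_{k-2}$, Theorem~\ref{thm:main} and the case $k=5$ from~\cite{Postle17} give the following.

\begin{corollary}
Conjecture~\ref{conj:postle} holds for every $k\ge4$.
\end{corollary}

Our $\varepsilon$ is smaller than the constants known for $k=6$ and $k\geq33$, but our hypothesis is weaker in those cases too. It cannot be weakened further to the exclusion of $K_{k-1}$ (Observation~\ref{obs:sharp}). In Section~\ref{sec:main} we derive Theorem~\ref{thm:main} from the next theorem, which is proved in Section~\ref{sec:sub}. Ore graphs are defined below.

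\begin{theorem}\label{thm:sub}
Let $r=k-1\ge5$, and let $\varepsilon,\delta>0$ satisfy
\begin{equation}\label{eq:lp}
40r^3\delta\le1,\qquad 16r^2(r+2)\,\varepsilon\le\delta .
\end{equation}
Then every $k$-critical graph $G$ that is not an Ore graph has $p(G)\le\mu-16r\delta$.
\end{theorem}

\subsection{Preliminaries}

From now on $r\ge5$ and \eqref{eq:lp} holds. A \emph{coloring} is a proper coloring with colors $1,\dots,r$, and \emph{critical} means $k$-critical. Critical graphs have minimum degree at least $r$, and are in fact $r$-edge-connected~\cite{Dirac53}. A vertex is \emph{low} if its degree is exactly $r$. Two vertices $u,v$ are \emph{twins} if $N[u]=N[v]$. We write $e(R)$ for the number of edges inside a vertex set $R$, and $e(R,S)$ for the number of edges between disjoint sets $R$ and $S$.

Put $g=2r-\lambda=r-1+\frac2r$ and $\ell=\lfloor\frac{r-1}{2}\rfloor\ge2$. Then
\begin{equation}\label{eq:g}
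\mu+g=2r-2,\qquad 2\ell+\tfrac2r\le g\le 2\ell+2-\tfrac35 .
\end{equation}
Since $\rho(K_j)=j(\lambda-j+1)$ is concave in $j$, we have
\begin{equation}\label{eq:cliques}
\rho(K_1)=\lambda,\qquad \rho(K_r)=2r-2,\qquad \rho(K_j)\ge 2\lambda-2\ge2r-1\quad(2\le j\le r-1).
\end{equation}

An \emph{Ore composition} of disjoint graphs $W_1$ and $W_2$ is formed as follows. Delete an edge $ab$ of $W_1$ and a vertex $z$ of $W_2$. Partition the former neighbors of $z$ into two nonempty sets, and join one set to $a$ and the other to $b$. We write $I=V(W_2)\setminus\{z\}$. \emph{Ore graphs} are the graphs built from copies of $K_{r+1}$ by Ore compositions. They are critical. An Ore graph built from $j$ copies has $jr+1$ vertices.

\begin{theorem}[Kostochka and Yancey~\cite{KY14,KY18}]\label{thm:KY}
Every critical graph $G$ has $\rho(G)\le\mu$, with equality if and only if $G$ is an Ore graph.
\end{theorem}

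The next lemma is a special case of a result of Kierstead and Rabern~\cite{KR17}. We recall its proof.

\begin{lemma}\label{lm:kernel}
In a critical graph $G$, let $A$ be an independent set of low vertices and let $U$ be a set of vertices of degree $r+1$. Then $e(A,U)\le|A|+2|U|$.
\end{lemma}
\begin{proof}
Give weight $1$ to the vertices of $A$ and weight $2$ to those of $U$. If the lemma fails, take a minimal nonempty $Y\subseteq A\cup U$ that spans at least as many $A$--$U$ edges as its weight. By minimality, every subset of $Y$ is incident with at least as many of these edges as its weight. By Hall's theorem, these edges can be oriented so that the indegree of each vertex is at least its weight. Replace each edge inside $Y\cap U$ by two opposite arcs. Every induced subdigraph of a digraph of this form has a kernel~\cite{KY14}. After we color $G-Y$, each vertex of $Y$ has more available colors than its outdegree. By the kernel lemma of Bondy, Boppana and Siegel (see~\cite{KY14}), the coloring extends to $G$, a contradiction.
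\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We begin with three facts on Ore graphs. Following~\cite{Postle17,GLP22}, an \emph{emerald} is a $K_r$ all of whose vertices are low, and a \emph{diamond} is a $K_{r+1}^-$ whose $r-1$ vertices not on the missing edge are low. We call either one a \emph{gem}, and we call the specified low vertices its \emph{heart}. Every gem contains a $K_r$, and each of its edges meets its heart. The first lemma is a variant of lemmas in those papers.

\begin{lemma}\label{lm:gem}
Let $W$ be an Ore graph.
\begin{enumerate}
\item[(i)] For every vertex $v$, some gem of $W$ avoids $v$.
\item[(ii)] If $W\ne K_{r+1}$, then for every clique $X$ the heart of some gem of $W$ avoids $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction. The case $W=K_{r+1}$ is clear, so let $W$ be a composition of $W_1$ and $W_2$. Only $a$ and $b$ can change degree. By (i) for $W_2$ and $z$, the set $I$ contains a gem of $W$. Also, $V(W_1)$ contains a gem of $W$ whose heart avoids $a$ and $b$: take $W_1-ab$ if $W_1=K_{r+1}$, and otherwise apply (ii) to the clique $\{a,b\}$ of $W_1$. If $v\notin I$, or if $X\cap I=\emptyset$, the first gem works. If $v\in I$, or if $X$ meets $I$ and hence lies in $I\cup\{a,b\}$, the second gem works.
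\end{proof}

\begin{lemma}\label{lm:ore-potential}
An Ore graph $W$ on $jr+1$ vertices has $p(W)\le\mu-5\delta-j\delta/2$.
\end{lemma}
\begin{proof}
A set of cost at most $5$ consists of at most two edges, or of one vertex and at most one edge. No such set is a marking of $K_{r+1}$, so $\tau(K_{r+1})\ge6$. For a composition we have
\[
\tau(W)\ge\tau(W_1-ab)+\tau(W_2-z)\ge\tau(W_1)+\tau(W_2)-5 .
\]
Hence $\tau(W)\ge5+j$ by induction. Finally, $\rho(W)=\mu$ and $\varepsilon(jr+1)\le j\delta/2$ by \eqref{eq:lp}.
\end{proof}

\begin{lemma}\label{lm:root}
Let $w$ be a low vertex of an Ore graph $W$, and suppose that $W-w$ stays colorable whenever one edge is added to it. Let $s$ be the number of nonadjacent pairs in $N[w]$. Then $V(W)\setminus N[w]$ can be partitioned into $s$ sets, each containing a $K_r$, with no edges between different sets.
\end{lemma}
\begin{proof}
We use induction. The case $W=K_{r+1}$ is clear, so let $W$ be a composition of $W_1$ and $W_2$. We have $w\in V(W_1)$, since otherwise $W-w+ab$ contains $W_1$. If $w=a$, then $a$ has just one neighbor $v$ in $I$ because it is low, and $W-w+bv$ contains a copy of $W_2$. So $w\ne a$, and likewise $w\ne b$. Thus $w$ has the same neighbors in $W_1$ as in $W$.

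Every coloring of $W[I\cup\{a,b\}]$ gives $a$ and $b$ different colors, so $W_1$ and $w$ satisfy the hypothesis. Take the partition for $W_1$. The set $I$ contains a $K_r$ by Lemma~\ref{lm:gem}(i). If $a,b\in N[w]$, add $I$ as a new set. Otherwise exactly one set of the partition meets $\{a,b\}$, and we add $I$ to that set.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}} The values $\delta=1/(40r^3)$ and $\varepsilon=1/(1000r^6)$ satisfy \eqref{eq:lp}. Let $G$ be critical with no $K_r^-$ subgraph. Then $\tau(G)=0$, and $G$ is not an Ore graph by Lemma~\ref{lm:gem}(i). Theorem~\ref{thm:sub} gives $2m(G)\ge(\lambda+\varepsilon)n(G)-\mu$, as required. \qed

\begin{observation}\label{obs:sharp}
There are infinitely many critical graphs that contain no $K_r$ and have the same value of $\rho$.
\end{observation}
\begin{proof}
An Ore composition in which $a$ receives a single neighbor $v\in I$ is Haj\'os' construction, which is well known to preserve criticality. The result has $\rho=\rho(W_1)+\rho(W_2)-\mu$. Start from a triangle-free critical graph $H$, and apply this construction any number of times with $W_2=K_{r+1}$. Every $K_r$ created in a step contains $I\setminus\{v\}$, and in the next step we choose $ab$ inside this set. Finish with one such step with $W_2=H$. The resulting graph has no $K_r$, and its value of $\rho$ is $2\rho(H)-\mu$.
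\end{proof}

\section{Proof of Theorem~\ref{thm:sub}}\label{sec:sub}

Put $\eta=4r\delta\le\frac1{10r^2}$ and $\kappa=\frac1{16r^2}$. A counterexample is a critical graph $G$ that is not an Ore graph and has $p(G)>\mu-4\eta$. Consider the counterexamples with the fewest vertices, and among them those with the largest $p$. Choose such a graph $G$, a cheapest marking $M$ of $G$, and a set $B\subseteq V(G)$ containing all marked vertices and all ends of marked edges, so that
\begin{enumerate}
\item[(C1)] $q(B)=(\lambda+\kappa)|B|-2e(B)$ is as small as possible;
\item[(C2)] subject to (C1), $e(B,V(G)\setminus B)$ is as small as possible;
\item[(C3)] subject to (C1) and (C2), $G$ has as many pairs of twins as possible.
\end{enumerate}
Write $n=n(G)$, and note that $n\geq r+2$. By minimality and Lemma~\ref{lm:ore-potential}, a critical graph $W$ with fewer than $n$ vertices satisfies
\begin{equation}\label{eq:ind}
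p(W)\le\mu-5\delta\ \text{ if $W$ is an Ore graph},\qquad p(W)\le\mu-4\eta\ \text{ otherwise}.
\end{equation}

Let $\F$ be the family of critical graphs $F$ with $n$ vertices and $p(F)>\mu-5\eta$. For each $F\in\F$ fix a cheapest marking, using $M$ for $G$. For $R\subseteq V(F)$, let $\omega(R)$ be the cost of the marks lying in $F[R]$, and put
\[
\rho(R)=\rho(F[R]),\qquad p(R)=\rho(R)+\varepsilon|R|-\delta\,\omega(R).
\]
Counting vertices, edges and marks gives
\begin{align}
p(R\cup S)&\le p(R)+p(S)-p(R\cap S)-2e(R\setminus S,S\setminus R),\label{eq:submod}\\
p(R\cup K)&\le p(R)+\rho(K)-\rho(R\cap K)-2e(K\setminus R,R\setminus K)+\eta\qquad\text{if }|K|\le r.\label{eq:addK}
\end{align}
Since the marking is cheapest, $\omega(R)\le3|R|$. Hence
\begin{equation}\label{eq:small}
p(R)\ge\rho(K_{|R|})-\eta\qquad\text{if }1\le|R|\le r .
\end{equation}

We next recall the basic reduction of~\cite{KY14}. Let $R\subsetneq V(F)$ with $|R|>r$, and let $\varphi$ be a coloring of $F[R]$. Replace $R$ by a clique $\{x_1,\dots,x_r\}$, and join $x_c$ to every vertex outside $R$ that has a neighbor of color $c$ in $R$. The new graph is not colorable, so it has a critical subgraph $W$, and $n(W)<n$. We call $W$ an \emph{extension} of $\varphi$. Its \emph{core} $X=V(W)\cap\{x_1,\dots,x_r\}$ is nonempty, and so is $V(W)\setminus X$. Put $R'=R\cup(V(W)\setminus X)$. The extension is \emph{spanning} if $R'=V(F)$.

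For each edge of $W$ not inside $X$, choose one edge of $F$ that gave rise to it. The other edges of $F[R']$ with an end outside $R$ are \emph{wasted}. The \emph{loss} $t$ is the number of wasted edges plus the number of nonadjacent pairs in $W[X]$.

\begin{observation}\label{obs:ext}
Every extension satisfies $\rho(R')=\rho(R)+\rho(W)-\rho(K_{|X|})-2t$ and
\[
p(R')\le p(R)+p(W)-\rho(K_{|X|})-2t+\eta .
\]
\end{observation}
\begin{proof}
The equality is a direct count. Marking all of $X$ shows that $\tau(W)\le\omega(R'\setminus R)+3r$. Since $\omega(R')\ge\omega(R)+\omega(R'\setminus R)$, the inequality follows.
\end{proof}

\paragraph{Overview of the proof} A \emph{$j$-patch} of $F$ consists of a proper subset $R\subsetneq V(F)$ and a set $A$ of at most $j$ pairs of vertices of $R$ such that $F[R]+A$ is not colorable. A \emph{patch} is an $\ell$-patch. A critical graph has no $0$-patch, and a copy of $K_{r+1}^-$ in $F\in\F$ gives a $1$-patch.

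In Subsection~\ref{ss:gap} we show that, in the absence of patches, proper subsets have large potential. In Subsection~\ref{ss:patch} we describe the graphs in $\F$ that have a patch, and show that $G$ is not one of them. Subsection~\ref{ss:twins} excludes the configuration that obstructs cloning. In Subsection~\ref{ss:clone} we use cloning to show that adjacent low vertices away from $B$ are twins. A short discharging argument in Subsection~\ref{ss:discharge} then gives $B=V(G)$, which leads to a contradiction with Theorem~\ref{thm:KY}.

\subsection{Excluding sets of small potential}\label{ss:gap}

Let $F\in\F$ and $\emptyset\ne R\subsetneq V(F)$. A \emph{boundary edge} is an edge leaving $R$. Its end in $R$ is its \emph{root}, and roots are called \emph{boundary vertices}. There are at least $r\ge2\ell+1$ boundary edges.

A coloring of $F[R]$ is \emph{$j$-spread} if, for every color $c$ used on at least two boundary vertices, at least $j$ boundary edges have a root not colored $c$. A \emph{$j$-pairing} is a set of $j$ disjoint pairs of boundary edges such that the two edges of each pair have distinct roots. Its \emph{root pairs} are the corresponding pairs of vertices. The next claim is essentially from~\cite{KY14}.

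\begin{claim}\label{clm:spread}
Let $1\le j\le\ell$.
\begin{enumerate}
\item[(i)] If $A$ is the set of root pairs of a $j$-pairing, then every coloring of $F[R]+A$ is $j$-spread.
\item[(ii)] If there is no $j$-pairing, then there is a set $A$ of at most $j-1$ pairs such that every coloring of $F[R]+A$ is $j$-spread.
\item[(iii)] A spanning extension of a $j$-spread coloring with $|X|=1$ has loss at least $j$.
\end{enumerate}
\end{claim}
\begin{proof}
For (i), each pair contains an edge whose root is not colored $c$.

For (ii), suppose first that every vertex of $R$ is avoided by at least $j$ boundary edges. Then we can select $2j$ boundary edges with at most $j$ at any one root. List them grouped by root, and pair the $s$th with the $(s+j)$th for $1\le s\le j$. This is a $j$-pairing, contrary to assumption. So some vertex $a$ is avoided by fewer than $j$ boundary edges, and it is the root of at least $j$. Let $A$ join $a$ to all other boundary vertices. A color used on two boundary vertices is then not the color of $a$.

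For (iii), let $X=\{x_c\}$. At least two boundary vertices have color $c$, since otherwise $W$ would be isomorphic to a proper subgraph of $F$. Every boundary edge whose root is not colored $c$ is wasted.
\end{proof}

In particular, if $F$ has no $j$-patch, where $0\le j\le\ell$, then $F[R]$ has a $j$-spread coloring. Put $b_j=\mu+\min\{2j+2,g\}$. By \eqref{eq:g}, $b_j=\mu+2j+2$ for $j<\ell$, and $b_\ell=\mu+g=2r-2$.

\begin{lemma}\label{lm:gap}
Suppose that $F\in\F$ has no $j$-patch, where $0\le j\le\ell$, and let $R\subsetneq V(F)$.
\begin{enumerate}
\item[(i)] If $|R|\ge2$, then $p(R)>b_j-6\eta$.
\item[(ii)] If $|R|>r$ and $p(R)\le b_j+\eta$, then every extension of every coloring of $F[R]$ is spanning and satisfies $\rho(K_{|X|})+2t<b_j+7\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Observation~\ref{obs:ext}, \eqref{eq:ind} and \eqref{eq:cliques}, every extension satisfies $p(R)\ge p(R')+2-\eta$, and every spanning extension satisfies
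\begin{equation}\label{eq:spanning}
p(R)>\rho(K_{|X|})+2t-6\eta .
\end{equation}
Let $R$ be a largest set violating (i). Then $|R|>r$ by \eqref{eq:small}. Take an extension of a $j$-spread coloring. It is spanning, since otherwise $R'$ would be a larger violating set. If $|X|=1$, then $\rho(K_{|X|})+2t\ge\mu+2+2j$ by Claim~\ref{clm:spread}(iii). If $|X|\ge2$, then $\rho(K_{|X|})\ge\mu+g$. In both cases \eqref{eq:spanning} shows that $R$ satisfies (i), a contradiction.

For (ii), a nonspanning extension would give $p(R)>b_j+2-7\eta$, by (i) applied to $R'$. Now use \eqref{eq:spanning}.
\end{proof}

Together with \eqref{eq:small}, part (i) shows that if $F$ has no patch, then
\begin{equation}\label{eq:nonempty}
p(R)\ge\lambda-\eta\qquad\text{whenever }\emptyset\ne R\subsetneq V(F).
\end{equation}

\subsection{Excluding patches}\label{ss:patch}

The first claim uses a recoloring trick from~\cite{KY14}.

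\begin{claim}\label{clm:recolor}
Let $x$ be a low vertex of $F\in\F$, and let $u,z$ be distinct nonadjacent neighbors of $x$. Then $F$ has a $j$-patch with $j=|N(u)\setminus N[x]|$. In particular, if $F$ has no patch, then $u$ has at least $\ell+1\ge3$ neighbors outside $N[x]$.
\end{claim}
\begin{proof}
In $F-x$, join $z$ to every vertex of $N(u)\setminus N[x]$, and suppose that the result has a coloring. The vertices of $N(x)$ have distinct colors, since $F$ is not colorable. So no neighbor of $u$ has the color of $z$. Recolor $u$ with that color, and give $x$ the old color of $u$. This colors $F$, a contradiction.
\end{proof}

\begin{claim}\label{clm:lowclique}
Let $F\in\F$.
\begin{enumerate}
\item[(i)] If some $K_r$ in $F$ has at most $s$ vertices that are not low, where $1\le s<r$, then $F$ has an $s$-patch.
\item[(ii)] If $F$ has a clique of $r-1$ low vertices, then $F$ has a $2$-patch.
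\end{enumerate}
\end{claim}
\begin{proof}
For (i), let $K$ be the clique, let $x\in K$ be low, and let $z$ be the neighbor of $x$ outside $K$. If some low vertex of $K$ is not adjacent to $z$, then Claim~\ref{clm:recolor} gives a $1$-patch. Otherwise, adding at most $s$ edges turns $K\cup\{z\}$ into a $K_{r+1}$.

For (ii), fix $x$ in the clique. Every other vertex of the clique has at most two neighbors outside $N[x]$. By Claim~\ref{clm:recolor}, either $F$ has a $2$-patch or all these vertices are twins of $x$. In the latter case $N[x]$ contains a $K_{r+1}^-$.
\end{proof}

\begin{lemma}\label{lm:patch}
If $F\in\F$ has a patch, then $F$ contains a $K_{r+1}^-$, or a $K_r$ with at most one vertex that is not low. The graph $G$ has no patch.
\end{lemma}
\begin{proof}
Let $i\le\ell$ be least such that $F$ has an $i$-patch, and let $R$ be an inclusion-minimal set carrying one. Then $|R|>r$ and $b_{i-1}=\mu+2i$.

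Let $A$ be any set of at most $i$ pairs such that $F[R]+A$ is not colorable, and let $W_1$ be a critical subgraph of $F[R]+A$. By the choice of $R$, we have $V(W_1)=R$. Marking the added edges gives $\tau(W_1)\le\omega(R)+2i$. Therefore
\begin{equation}\label{eq:patch}
p(R)\le p(W_1)+2\big(m(W_1)-e(R)\big)+\eta\le p(W_1)+2i+\eta .
\end{equation}
By Lemma~\ref{lm:gap}(i) and \eqref{eq:ind}, we must have $m(W_1)-e(R)=i$. We have shown:
\begin{quote}
$(*)$ If $|A|\le i$ and $F[R]+A$ is not colorable, then $A$ consists of $i$ non-edges of $F$, and $F[R]+A$ is critical.
\end{quote}
By \eqref{eq:patch}, Lemma~\ref{lm:gap}(ii) applies to $R$ with $j=i-1$. Since $g\ge2i+\frac2r$ and $7\eta<\frac2r$, every extension is spanning and has $|X|=1$ and $t\le i-1$. By Claim~\ref{clm:spread}(iii), no coloring of $F[R]$ is $i$-spread. By Claim~\ref{clm:spread}(i) and (ii) and the choice of $i$, an $i$-pairing exists, and the root pairs of every $i$-pairing satisfy the hypothesis of $(*)$.

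Fix an $i$-pairing with set of root pairs $A$, and let $W_1=F[R]+A$. Let $W_2$ be an extension of an $(i-1)$-spread coloring of $F[R]$, so that $t=i-1$. Observation~\ref{obs:ext} and \eqref{eq:patch} give
\[
p(F)\le p(W_1)+p(W_2)-\mu+2\eta .
\]
Since $p(F)>\mu-5\eta$, \eqref{eq:ind} shows that $W_1$ or $W_2$ is an Ore graph.

\begin{description}
\item[Case 1] $W_2$ is an Ore graph. Take a gem of $W_2$ that avoids the core. It is a subgraph of $F$. If it is an emerald, then each of its vertices that is not low in $F$ lies on a wasted edge, and each wasted edge has at most one end in it. So at most $i-1$ of its vertices are not low in $F$.

\item[Case 2] $W_1$ is an Ore graph. As $r>2i$, some boundary edge is unpaired; let $v$ be its root. Suppose that $ab\in A$, that $a$ is low in $W_1$, and that $v\notin\{a,b\}$. In the corresponding pair, replace the edge rooted at $a$ by the unpaired edge. This gives another $i$-pairing, and $a$ has degree $r-1$ in the resulting graph, contradicting $(*)$. Thus every pair of $A$ that contains a low vertex of $W_1$ also contains $v$.

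Take a gem of $W_1$ that avoids $v$. None of its edges is in $A$, so it is a subgraph of $F$. Suppose that it is an emerald. One of its vertices fails to be low in $F$ only if it is the root of an unpaired edge. Pick $e\in A$ and color $W_1-e$. This coloring is not $i$-spread, so for some color $c$ at most $i-1$ boundary edges have a root not colored $c$. Each of the $i-1$ pairs other than that of $e$ contains such an edge. Hence all unpaired edges have roots of color $c$. So at most one vertex of the emerald is not low in $F$.
\end{description}

In both cases $F$ contains a $K_{r+1}^-$, or a $K_r$ with at most $\max\{1,i-1\}$ vertices that are not low. By Claim~\ref{clm:lowclique}(i) and the choice of $i$, we get $i=1$. This proves the first statement.

Now suppose that $F=G$. Since $i=1$ and $t=0$, we have $\rho(G)=\rho(W_1)+\rho(W_2)-\mu$. As $G$ is not an Ore graph, Theorem~\ref{thm:KY} shows that $W_1$ and $W_2$ are not both Ore graphs. So exactly one of them is. We have $n=n(W_1)+n(W_2)-1$ and
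\[
\tau(G)\ge\omega(R)+\omega(V(G)\setminus R)\ge(\tau(W_1)-2)+(\tau(W_2)-3).
\]
By \eqref{eq:ind}, $p(G)\le p(W_1)+p(W_2)-\mu+5\delta\le\mu-4\eta$, a contradiction.
\end{proof}

\subsection{Excluding a $K_r^-$ with two low vertices}\label{ss:twins}

\begin{lemma}\label{lm:twins}
Suppose that $F\in\F$ has no patch. Let $K$ be a set of $r$ vertices containing at most one nonadjacent pair. Then at most one low vertex of $K$ is adjacent to all other vertices of $K$.
\end{lemma}
\begin{proof}
Suppose that $x$ and $x'$ are two such vertices, and write $N[x]=K\cup\{z\}$. By Claim~\ref{clm:recolor}, $x'$ is adjacent to $z$, so $x$ and $x'$ are twins. Let $D$ be the set of non-neighbors of $z$ in $K$. Since $F$ has no patch, $N[x]$ contains at least three nonadjacent pairs. Hence $|D|\ge2$.

For $u\in D$, delete $x$ and $x'$ and identify $u$ with $z$. The resulting graph is not colorable, because a coloring of it would leave two colors free for $x$ and $x'$. Let $W_u$ be a critical subgraph of it; $W_u$ contains the identified vertex. Let $R_u$ be the corresponding subset of $V(F)$, so that $u,z\in R_u$ and $x,x'\notin R_u$. Marking the identified vertex gives $\tau(W_u)\le\omega(R_u)+3$. So by \eqref{eq:ind},
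\begin{equation}\label{eq:Ru}
p(R_u)\le p(W_u)+\lambda+\varepsilon+3\delta\le\mu+\lambda+\eta .
\end{equation}
Note also that $\rho(K)\le2r$.

\begin{description}
\item[Case 1] For some $u\in D$, the set $J=R_u\cap K$ has size $j\ge2$. Then $j\le r-2$. Let $f=e(K\setminus J,R_u\setminus K)$. The edges $xz$ and $x'z$ show that $f\ge2$. By \eqref{eq:addK}, \eqref{eq:Ru} and \eqref{eq:cliques},
\begin{equation}\label{eq:case1}
p(R_u\cup K)\le\mu+\lambda+\rho(K)-\rho(J)-2f+2\eta\le\mu+g+2-2f+2\eta .
\end{equation}
Lemma~\ref{lm:gap}(i) now forces $R_u\cup K=V(F)$. So $f$ counts all edges from $K\setminus J$ to $V(F)\setminus K$.

If some vertex of $K\setminus J$ has a non-neighbor in $N[x]$, then $f\ge\ell+3$ by Claim~\ref{clm:recolor}. Then \eqref{eq:case1} and \eqref{eq:g} give $p(F)<\mu-1$, a contradiction. Otherwise $f\ge r-j$ and $\rho(K)-\rho(J)=\rho(K_r)-\rho(K_j)$. The first inequality of \eqref{eq:case1} then gives
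\[
p(F)\le\mu+\big[\lambda-2-j(\lambda-j-1)\big]+2\eta .
\]
The bracket is convex in $j$. It equals $4-\lambda$ at $j=2$ and $5-r-\frac6r$ at $j=r-2$, and both values are less than $-1$. This contradicts $F\in\F$.

\item[Case 2] $R_u\cap K=\{u\}$ for every $u\in D$. Fix $u_0\in D$, and put $J=D\setminus\{u_0\}$, $d=|J|\ge1$ and $U=\bigcup_{u\in J}R_u$. Add the sets $R_u$ one at a time, using \eqref{eq:submod}, \eqref{eq:Ru} and \eqref{eq:nonempty}. Each intersection contains $z$, and each edge inside $J$ is counted once by the last term of \eqref{eq:submod}. We obtain
\[
p(U)\le\lambda+d\mu-2e(J)+2d\eta .
\]
Let $f=e(K\setminus J,U\setminus K)$. The edges from $z$ to $K$ show that $f\ge r-d-1$. We have $U\cap K=J$ and $\rho(J)=d\lambda-2e(J)$. So \eqref{eq:addK} gives
\[
p(U\cup K)\le\lambda-2d+2r-2f+2r\eta=\mu+4-2\big(f-(r-d-1)\big)+2r\eta .
\]
Since $g\ge4+\frac2r$ and $(2r+6)\eta<\frac2r$, Lemma~\ref{lm:gap}(i) forces $U\cup K=V(F)$. By Claim~\ref{clm:recolor}, the vertex $u_0$ then contributes at least three more edges to $f$. Hence $p(F)\le\mu-2+2r\eta$, a contradiction.\qedhere
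\end{description}
\end{proof}

\subsection{Excluding adjacent low vertices that are not twins}\label{ss:clone}

Call a vertex $x$ of $G$ \emph{poor} if it is low and $N[x]\cap B=\emptyset$. Every $K_r^-$ in $G$ contains a mark and therefore meets $B$. Hence
\begin{equation}\label{eq:poor}
\text{if $x$ is poor, then $G[N[x]]$ contains no $K_r^-$.}
\end{equation}
For $u\in N(x)$, let $G_{u\to x}$ be the graph obtained from $G-u$ by adding a twin $x'$ of $x$. This is the cloning operation of~\cite{KY14}.

\begin{lemma}\label{lm:clone}
Let $x$ be poor, and let $C$ consist of $x$ and some (possibly none) of its twins. If $u\in N(x)\setminus C$ and $d(u)\le r-1+|C|$, then $u$ is low and $G_{u\to x}\in\F$.
\end{lemma}
\begin{proof}
Suppose that $G'=G_{u\to x}$ has a coloring. Then $|C|+1$ colors are absent from $N(x)\setminus(C\cup\{u\})$. Delete $x'$ and uncolor $C$. We can color $u$, which has at most $r-1$ neighbors outside $C$, and then color $C$. This is impossible, so $G'$ has a critical subgraph $W_1$.

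Since $W_1$ is not isomorphic to a subgraph of $G-u$, it contains both $x$ and $x'$. Both have degree $r$ in $G'$, so they keep all their neighbors in $W_1$. Let $R=V(W_1)\setminus\{x'\}$. Marking $x'$ gives $\tau(W_1)\le\omega(R)+3$.

Suppose first that $n(W_1)=n$. Then $p(W_1)\ge p(G)+2(m(G)-m(W_1))-3\delta$. If $m(W_1)<m(G)$, then $p(W_1)>p(G)+1>\mu$. By Lemma~\ref{lm:ore-potential}, $W_1$ is then a counterexample, contrary to the choice of $G$. So
\[
m(G)\le m(W_1)\le m(G')=m(G)-d(u)+r .
\]
Hence $u$ is low and $G'=W_1\in\F$, as required.

Now suppose that $n(W_1)<n$. We first show that $W_1$ is an Ore graph with at most $16r^2$ vertices. This is clear if $|R|=r$, so let $|R|>r$. Deleting $x'$ from $W_1$ raises $\rho$ by $2r-\lambda=g$, so
\[
p(R)\le p(W_1)+g+\eta\le b_\ell+\eta .
\]
Let $W_2$ be an extension of an $\ell$-spread coloring of $G[R]$. By Lemma~\ref{lm:gap}(ii), it is spanning and $\rho(K_{|X|})+2t<2r-2+7\eta$. Claim~\ref{clm:spread}(iii) and \eqref{eq:g} exclude $|X|=1$, and \eqref{eq:cliques} excludes $2\le|X|<r$. So $|X|=r$ and $t=0$. Thus $X$ is a clique of $W_2$, and the vertices outside $R$ have the same degrees in $W_2$ as in $G$. Also $W_2\ne K_{r+1}$, because $|R|\le n-2$.

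If $W_2$ were an Ore graph, then Lemma~\ref{lm:gem}(ii) would give a clique of $r-1$ low vertices in $G$. This contradicts Claim~\ref{clm:lowclique}(ii) and Lemma~\ref{lm:patch}. So $p(W_2)\le\mu-4\eta<p(G)$. By Observation~\ref{obs:ext}, $p(G)\le p(W_1)+p(W_2)-\mu+2\eta$, and hence $p(W_1)>\mu-2\eta$. By \eqref{eq:ind} and Lemma~\ref{lm:ore-potential}, $W_1$ is an Ore graph on $jr+1$ vertices with $j<4\eta/\delta=16r$. This gives the claimed bound.

The graph $S=W_1-x'$ is a subgraph of $G-u$, and $G$ has no patch. So Lemma~\ref{lm:root} applies to $W_1$ and $x'$. It partitions $R\setminus N_G[x]$ into sets $I_1,\dots,I_s$, and $s\ge2$ by \eqref{eq:poor}. Each $I_h$ contains a $K_r$ and hence meets $B$, while $N_G[x]$ avoids $B$. There are no edges of $S$ between different sets $I_h$. Therefore, by \eqref{eq:nonempty},
\[
\rho(S[R\cap B])=\sum_{h=1}^s\rho(S[I_h\cap B])\ge s(\lambda-\eta)-16r^2\varepsilon\ge2\lambda-1 .
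\]
On the other hand, $\rho(S)=\mu+g=2r-2$. It follows that
\[
q(B\cup R)-q(B)\le\rho(S)-\rho(S[R\cap B])+\kappa|R|\le(2r-2)-(2\lambda-1)+1<0,
\]
contradicting (C1).
\end{proof}

\begin{claim}\label{clm:marking}
If $x$ is poor and $y$ is a low neighbor of $x$ that is not its twin, then $M$ is a marking of $G_{y\to x}$.
\end{claim}
\begin{proof}
Let $G'=G_{y\to x}$. By Lemma~\ref{lm:clone} with $C=\{x\}$, we have $G'\in\F$. Suppose that some $K_r^-$ in $G'$ contains no mark. It contains both $x$ and $x'$, since otherwise it would yield an unmarked $K_r^-$ in $G$. Being twins, $x$ and $x'$ are adjacent to all its other vertices. So $G'$ has a patch by Lemma~\ref{lm:twins}, and Lemma~\ref{lm:patch} applies to $G'$.

The graph $G'$ has no $K_{r+1}^-$. Indeed, a copy containing both $x$ and $x'$ would contradict \eqref{eq:poor}, and any other copy would give a $1$-patch of $G$. Hence $G'$ has a clique $K$ of size $r$ in which the set $K_0$ of vertices that are low in $G'$ has size at least $r-1$.

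Suppose that $K$ meets $\{x,x'\}$. Then it contains both vertices, as $G'$ has no $K_{r+1}$. Each vertex of $K_0\setminus\{x,x'\}$ is adjacent to $y$ in $G$, since otherwise it would have degree $r-1$ in $G$. So $(K\setminus\{x'\})\cup\{y\}$ contains a $K_r^-$ of $G$, contradicting \eqref{eq:poor}.

Thus $K$ is a clique of $G-y$. Each vertex of $K_0$ has degree at most $r+1$ in $G$, with equality only if it is adjacent to $y$. If no vertex of $K_0$ is low in $G$, then $K\cup\{y\}$ contains a $K_{r+1}^-$. Otherwise, let $v\in K_0$ be low in $G$, and let $z$ be its neighbor outside $K$. Each vertex of $K_0$ has at most two neighbors outside $K$, so it is adjacent to $z$ by Claim~\ref{clm:recolor}. Then $K\cup\{z\}$ contains a $K_{r+1}^-$. In both cases $G$ has a patch, a contradiction.
\end{proof}

\begin{lemma}\label{lm:structure}
Let $x$ be poor, and let $C$ consist of $x$ and all its twins. Then $|C|\le r-2$, and every vertex of $N(x)\setminus C$ has degree at least $r+|C|$.
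\end{lemma}
\begin{proof}
The bound on $|C|$ follows from Claim~\ref{clm:lowclique}(ii). By Lemma~\ref{lm:clone}, it remains to show that a poor vertex $x$ has no low neighbor $y$ that is not its twin. Suppose that it has one. If $y$ is also poor, we may assume by symmetry that $x$ has at least as many twins as $y$.

The graph $G'=G_{y\to x}$ is critical and has $\rho(G')=\rho(G)$, so it is not an Ore graph. By Claim~\ref{clm:marking}, $p(G')\ge p(G)$. By the choice of $G$, equality holds, so $G'$ is a counterexample for which $M$ is a cheapest marking. The value $q(B)$ is the same in both graphs.

If $y$ is not poor, then $y$ has a neighbor in $B$ while $x'$ has none. This contradicts (C2). If $y$ is poor, then the quantity in (C2) is unchanged. Every pair of twins not containing $y$ survives in $G'$, and $x'$ has more twins than $y$ had. This contradicts (C3).
\end{proof}

\subsection{Discharging}\label{ss:discharge}

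The rules below are a simplified form of those in~\cite{KY14}.

\begin{lemma}\label{lm:all}
$B=V(G)$.
\end{lemma}
\begin{proof}
Suppose that $Z=V(G)\setminus B$ is nonempty. Give each $v\in Z$ the charge $d(v)+|N(v)\cap B|-\lambda$. The total charge is $2m(G)-2e(B)-\lambda|Z|$. Since $q(V(G))\ge q(B)$, it is at most $\kappa|Z|$.

Let $P$ be the set of poor vertices. Each of them has charge $-(1-\frac2r)$, and each vertex of $Z\setminus P$ has charge at least $\frac2r$. Let $\Sigma$ be the total charge of $Z\setminus P$. We show that
\begin{equation}\label{eq:Sigma}
\Sigma\ge\left(1-\tfrac1r\right)|P| .
\end{equation}

Let $A$ be the set of poor vertices that have no twin. By Lemma~\ref{lm:structure}, no vertex of $A$ has a low neighbor, so $A$ is independent. Let $U$ be the set of vertices of degree $r+1$ with a neighbor in $A$; note that $U\subseteq Z$. We use two rules.
\begin{enumerate}
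\item[(R1)] Each $v\in Z$ with $d(v)\ge r+2$ sends $1-\lambda/d(v)\ge\frac1r$ to each poor neighbor.
\item[(R2)] Each $v\in U$ sends $\frac2r$ to the set $A$ as a whole.
\end{enumerate}
No vertex sends more than its charge. By Lemma~\ref{lm:kernel}, the set $A$ receives at least
\[
\tfrac1r\big(r|A|-e(A,U)\big)+\tfrac2r|U|\ge\left(1-\tfrac1r\right)|A| .
\]
Now let $x\in P\setminus A$ have exactly $h-1$ twins, so that $2\le h\le r-2$. By Lemma~\ref{lm:structure}, $x$ receives at least $(r+1-h)(h-1+\frac2r)/(r+h)$. The function
\[
(r+1-h)\left(h-1+\tfrac2r\right)-\left(1-\tfrac1r\right)(r+h)
\]
is concave in $h$. It equals $0$ at $h=2$ and $(r-1)(r-4)/r$ at $h=r-2$. So $x$ receives at least $1-\frac1r$. This proves \eqref{eq:Sigma}.

By \eqref{eq:Sigma}, the total charge is $\Sigma-(1-\frac2r)|P|\ge\Sigma/(r-1)$. Moreover,
\[
|Z|=|P|+|Z\setminus P|\le\left(\frac{r}{r-1}+\frac r2\right)\Sigma=\frac{r(r+1)}{2(r-1)}\,\Sigma .
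\]
So the total charge is at least $\frac{2}{r(r+1)}|Z|>\kappa|Z|$, a contradiction.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:sub}} Let $H$ be the set of marked vertices and ends of marked edges of $G$. Then $|H|\le\tau(G)$. By Lemma~\ref{lm:all} and (C1),
\[
\rho(G)+\kappa n=q(V(G))\le q(H)\le(r+2)\,\tau(G).
\]
Put $\theta=\delta/(r+2)$. By \eqref{eq:lp}, $\varepsilon\le\theta\kappa$, and so
\[
p(G)\le\rho(G)+\varepsilon n-\theta\big(\rho(G)+\kappa n\big)\le(1-\theta)\rho(G).
\]
Both $r\rho(G)$ and $r\mu$ are integers, and $G$ is not an Ore graph. So Theorem~\ref{thm:KY} gives $\rho(G)\le\mu-\frac1r$. As $\mu-\frac1r>0$, we conclude that $p(G)\le\mu-\frac1r<\mu-4\eta$. This contradicts the choice of $G$. \qed

\section{Conclusion}

We have proved Postle's conjecture by charging separately for the vertices and the edges needed to destroy all copies of $K_{k-1}^-$. The proof also gives a stability statement. Marking all vertices of a maximal family of $\nu$ disjoint copies of $K_{k-1}^-$ costs $3(k-1)\nu$. So by Theorem~\ref{thm:sub} and Lemma~\ref{lm:ore-potential}, for $k\ge6$, every $k$-critical graph whose number of edges is within $o(n)$ of the Kostochka--Yancey bound contains $\Omega(n)$ vertex-disjoint copies of $K_{k-1}^-$.

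We made no attempt to optimize $\varepsilon$, and its correct order of magnitude is an open problem. Our argument needs $\ell\ge2$, so it does not decide whether Theorem~\ref{thm:main} extends to $k=5$. Havet, Picasarri-Arrieta and Rambaud~\cite{HPR23} proposed a version of Conjecture~\ref{conj:postle} for digraphs, where a similar correction term may be useful.

\end{document}
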